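# A short proof of the Borello–Nebe bound for semi self-dual codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borello and Nebe bounded the dual distance of semi self-dual binary codes. They deduced that many extremal self-dual codes are free modules over the group generated by any fixed-point-free involution of the code. We prove their bound in full by averaging a binomial coefficient over a coset whose weights are constant modulo 4. The proof is self-contained. It uses no invariant theory and no earlier bound on self-dual codes or their shadows.

## 1. Introduction

All codes are binary and linear. We write $\operatorname{wt}$ for Hamming weight, $d(\cdot)$ for minimum distance and $\mathbf 1$ for the all-ones vector. A code is *doubly even* if all its weights are divisible by 4. A code $D$ is *semi self-dual* if
$$\mathbf 1\in D\subseteq D^\perp\qquad\text{and}\qquad \dim D^\perp/D=2 .$$
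Its length is then even. The main theorem of Borello and Nebe is the following.

**Theorem 1** ([BN, Theorem 2.1]). *Let $D$ be a semi self-dual code of length $n$, and let $\mu=\lfloor n/24\rfloor$. Then*
$$
d(D^\perp)\le
\begin{cases}
4\mu+2 & \text{if } n\equiv 0,2,4,6,8,10,12,14 \pmod{24},\\
4\mu+4 & \text{if } n\equiv 16,18,20 \pmod{24},\\
4\mu+6 & \text{if } n\equiv 22 \pmod{24}.
\end{cases}
$$
*If $n=24\mu$, and either $D$ is doubly even or $\binom{5\mu-1}{\mu-1}$ is odd, then $d(D^\perp)\le 4\mu$.*

### The known proof

The only earlier proof of Theorem 1 that I know is the one in [BN]. It has three separate parts.

1. For $n\equiv16,18,20,22 \pmod{24}$ it quotes Rains's bound on the minimum distance of self-dual codes [R1].
2. For doubly even $D$ it quotes the inequality of Bachoc and Gaborit [BG] between the minimum weights of a self-dual code and its shadow. Some of these cases also follow from Rains's bounds on the dual distance of doubly even codes [R2].
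3. For the remaining codes it quotes a Gleason-type description of the polynomials that change sign under the MacWilliams transform [B]. It expands a weight enumerator and a shadow enumerator in the resulting basis, and compares them by two applications of the Bürmann–Lagrange theorem.

The results quoted in the first two parts themselves rest on Gleason's theorem.

### What is new

Section 2 replaces all three parts, and the results they quote, by one argument.

- The code $D$ has cosets whose weights are constant modulo 4 (Lemma 1).
- A polynomial with zeros spaced 4 apart is visibly nonnegative on such a coset.
- If the dual distance is large, the average of this polynomial is a coefficient of an explicit rational function (Lemma 2).

The sign of that coefficient gives the general bounds, and its exact value gives both refinements for $n=24\mu$. The only tools are a character sum and one substitution in a residue.

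Section 3 deduces the application to involutions [BN, Theorem 1.2] in a slightly stronger form, which also gives information at the lengths that [BN] leaves out.

### Sources of the ideas

The cosets of Lemma 1 are pieces of shadows in the sense of Conway and Sloane [CS]. The use of positivity and integrality of shadows follows [CS, R1, BN], and the coefficients in Lemma 2 are, up to normalization, those reached through invariant theory in [R1, BN]. Averaging a polynomial of constant sign is Delsarte's method [D]. Krasikov and Litsyn [KL] applied polynomials with equally spaced zeros to doubly even self-dual codes.

## 2. Proof of Theorem 1

Let $D$ be a code of length $n=2N$, and let $d=d(D^\perp)$. Put
$$z=z(v)=N-\operatorname{wt}(v),\qquad u=\frac{1+y}{1-y}.$$
We write $\langle f(z)\rangle_T$ for the average of $f(z(v))$ over the words $v$ of a coset $T=t+D$, and $[y^k]$ for the coefficient of $y^k$.

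For every word $v$,
$$(1-y^2)^N u^{z(v)}=\prod_{j=1}^n\bigl(1+(-1)^{v_j}y\bigr)=\sum_{e\in\mathbb F_2^n}(-1)^{v\cdot e}\,y^{\operatorname{wt}(e)} .$$
Averaging over $T$ kills the terms with $e\notin D^\perp$. This gives the MacWilliams identity for a coset:
$$\langle u^{z}\rangle_T=(1-y^2)^{-N}\sum_{e\in D^\perp}(-1)^{t\cdot e}\,y^{\operatorname{wt}(e)} . \tag{1}$$
We use it twice, at $y=i=\sqrt{-1}$ and near $y=0$.

### Two cosets

**Lemma 1.** *A semi self-dual code $D$ has cosets $T_0$ and $T_2$ such that $z\equiv0\pmod 4$ on $T_0$ and $z\equiv 2\pmod 4$ on $T_2$. If $D$ is doubly even, they lie in $D^\perp$.*

*Proof.* Since $\mathbf 1\in D$, all words of $D^\perp$ have even weight. Write $D^\perp=D\oplus\mathbb F_2a\oplus\mathbb F_2b$. Then $a\cdot b=1$, for otherwise $a\in (D^\perp)^\perp=D$.

For $t\in\mathbb F_2^n$, the function $Q(e)=\frac12\operatorname{wt}(e)+t\cdot e \bmod 2$ on $D^\perp$ satisfies
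$$Q(e+f)=Q(e)+Q(f)+e\cdot f .$$
By choosing $t$ we can prescribe $Q$ on a basis of $D^\perp$. Given $\varepsilon\in\{0,1\}$, choose $t$ so that $Q=0$ on a basis of $D$ and $Q(a)=Q(b)=\varepsilon$. Then $Q$ takes the constant values $0,\varepsilon,\varepsilon,1$ on $D$, $a+D$, $b+D$, $a+b+D$.

Put $y=i$ in (1), so that $u=i$. Since $|D|=2^{N-1}$, we get
$$\langle i^{z}\rangle_{t+D}=2^{-N}\sum_{e\in D^\perp}(-1)^{Q(e)}=(-1)^\varepsilon .$$
Complex numbers of modulus 1 with average $(-1)^\varepsilon$ all equal $(-1)^\varepsilon$. So we may take $T_{2\varepsilon}=t+D$. If $D$ is doubly even, the vanishing of $Q$ on $D$ says that $t\in D^\perp$. ∎

### A polynomial and its average

For $k\ge1$ let
$$P_k(z)=\binom{(z+2k-2)/4}{k}=\frac{(z+2k-2)(z+2k-6)\cdots(z-2k+2)}{4^k\,k!}.$$
Its zeros are exactly the integers $z\equiv 2k-2\pmod 4$ with $|z|\le 2k-2$. It is positive for $z>2k-2$, and $P_k(-z)=(-1)^kP_k(z)$. Hence
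$$
\begin{aligned}
&P_k(z)\text{ is a nonnegative integer} &&\text{if $k$ is even and } z\equiv2 \pmod 4,\\
&zP_k(z)\ge0 &&\text{if $k$ is odd and } z\equiv0 \pmod 4.
\end{aligned}\tag{2}
$$

**Lemma 2.** *Let $T$ be a coset of any code of length $2N$ and dual distance $d$. Put*
$$G_k(y)=\frac{(1-y^2)^{3k+2-N}}{(1-y^4)^{k+1}} .$$

*(a) If $d>k$, then $8^k\langle P_k(z)\rangle_T=[y^k]\,G_k$.*

*(b) If $d>k+1$, then $8^k\langle zP_k(z)\rangle_T=N\,[y^{k-1}]\,G_k$.*

*Proof.* By the binomial series,
$$P_k(z)=\operatorname*{Res}_{x=0}\ \frac{(1+x)^{(z+2k-2)/4}}{x^{k+1}}\,dx .$$
Substitute
$$x=u^4-1=u^2\cdot\frac{8y(1-y^4)}{(1-y^2)^3},\qquad dx=\frac{8u^4}{1-y^2}\,dy .$$
Since $x=8y+O(y^2)$, this preserves the residue. The powers of $u$ combine to $u^z$, and we obtain
$$8^kP_k(z)=[y^k]\ u^z\,\frac{(1-y^2)^{3k+2}}{(1-y^4)^{k+1}} . \tag{3}$$

Next,
$$\langle u^z\rangle_T=(1-y^2)^{-N}+O(y^{d}),\qquad \langle zu^z\rangle_T=Ny\,(1-y^2)^{-N}+O(y^{d-1}).$$
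The first formula is immediate from (1). The second follows from the first by applying $\frac{1-y^2}{2}\frac{d}{dy}$, which sends $u^z$ to $zu^z$. Averaging (3) over $T$ now gives (a), and averaging $z$ times (3) gives (b). ∎

### The general bounds

Let $D$ be semi self-dual, and let $j\ge0$ be an integer. We have
$$[y^{4j+2}]\,G_k<0\qquad\text{whenever } N<3k+2 . \tag{4}$$
Indeed, the numerator of $G_k$ is then a positive power of $1-y^2$. Only its terms of degree $\equiv 2\pmod 4$ contribute. These have negative coefficients, and the term of degree 2 is present. They are multiplied by $(1-y^4)^{-k-1}=\sum_{l\ge0}\binom{k+l}{l}y^{4l}$, whose coefficients are positive.

- **If $n\le 24j+14$, then $d\le 4j+2$.** Take $k=4j+2$, so that $N<3k+2$. If $d>k$, then Lemma 2(a) and (4) give $\langle P_k(z)\rangle_{T_2}<0$, contradicting (2).
- **If $n\le 24j+20$, then $d\le 4j+4$.** Take $k=4j+3$, so that $N<3k+2$. If $d>k+1$, then Lemma 2(b) and (4) give $\langle zP_k(z)\rangle_{T_0}<0$, contradicting (2).

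With $j=\mu$, these are the first two bounds of Theorem 1. The third bound is the first statement with $j=\mu+1$.

### Length $24\mu$

Let $n=24\mu$ and $k=4\mu$, and suppose that $d>4\mu$. We must show that $\binom{5\mu-1}{\mu-1}$ is even and that $D$ is not doubly even.

By Lemma 2(a), every coset $T$ of $D$ satisfies
$$2^{12\mu}\langle P_k(z)\rangle_T=[y^{4\mu}]\frac{(1-y^2)^2}{(1-y^4)^{4\mu+1}}=\binom{5\mu}{\mu}+\binom{5\mu-1}{\mu-1}=6\binom{5\mu-1}{\mu-1}. \tag{5}$$
Since $|T_2|=2^{12\mu-1}$, this gives
$$\sum_{v\in T_2}P_k(z(v))=3\binom{5\mu-1}{\mu-1}. \tag{6}$$

The terms of this sum are integers by (2). The words of $T_2$ come in pairs $v,\ v+\mathbf 1$, which have opposite values of $z$ and so contribute equally. Hence $\binom{5\mu-1}{\mu-1}$ is even.

Suppose that $D$ is doubly even. Then $T_2\subseteq D^\perp$. The weights in $T_2$ are $\equiv2\pmod 4$, so they are nonzero and therefore at least $4\mu+2$. Applying this to $v$ and to $v+\mathbf 1$ gives $|z(v)|\le 8\mu-2=2k-2$ for all $v\in T_2$. So every term on the left of (6) vanishes, a contradiction.

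This completes the proof of Theorem 1. ∎

## 3. Involutions of extremal codes

Let $C$ be a self-dual $[24m,12m,4m+4]$ code, and let $\sigma$ be a fixed-point-free automorphism of $C$ of order 2. Write $\dim(1+\sigma)C=6m-r$. By the Jordan form of $\sigma$, the $\mathbb F_2\langle\sigma\rangle$-module $C$ is the direct sum of a free module of rank $6m-r$ and $2r$ trivial one-dimensional modules. In particular, $C$ is free exactly when $r=0$.

**Theorem 2.** *If $m$ is odd, then $r=0$. If $m=2\mu$, then $2^r$ divides $\binom{5\mu-1}{\mu-1}$. In particular, $C$ is free if $m$ is odd, or if $m=2\mu$ and $\binom{5\mu-1}{\mu-1}$ is odd.*

The last sentence is [BN, Theorem 1.2]. The divisibility statement is not in [BN]. For $m=10$, the first case not covered there, it gives $r\le1$, because $\binom{24}{4}=2\cdot5313$.

*Proof.* We follow the reduction in [BN]. As there, we use Rains's result [R1] that $C$ is doubly even; the appendix reproves it from Lemma 2.

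Order the coordinates so that $\sigma(a,b)=(b,a)$ for $a,b\in\mathbb F_2^{12m}$, and put
$$D=\{a+b:(a,b)\in C\}.$$
Then $(1+\sigma)C=\{(w,w):w\in D\}$, so $\dim D=6m-r$. Since $C$ is self-dual,
$$D^\perp=\{w:(w,w)\in C\}.$$
Hence $D\subseteq D^\perp$ and $d(D^\perp)\ge 2m+2$. Since $C$ is doubly even, all weights in $D^\perp$ are even, so $\mathbf 1\in D$.

There is nothing to prove if $r=0$, so let $r\ge1$. Enlarge $D$ a total of $r-1$ times, each time adjoining a new word from the dual of the current code. These words have even weight, so the result is a semi self-dual code $D'\supseteq D$. It satisfies $d(D'^\perp)\ge 2m+2$.

If $m=2\mu+1$, then $D'$ has length $24\mu+12$ and dual distance at least $4\mu+4$. This contradicts Theorem 1.

If $m=2\mu$, choose a coset $T$ of $D$ inside the coset $T_2$ of $D'$. Equation (5) needs only length $24\mu$ and dual distance greater than $4\mu$, so it applies to $D$. Since $|T|=2^{12\mu-r}$,
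$$\sum_{v\in T}P_{4\mu}(z(v))=\frac{6}{2^{r}}\binom{5\mu-1}{\mu-1}.$$
The left side is an even integer, by (2) and the pairing $v\leftrightarrow v+\mathbf 1$. So $2^r$ divides $\binom{5\mu-1}{\mu-1}$. ∎

## Appendix. Extremal codes of length $24m$ are doubly even

This result of Rains [R1] is not used for Theorem 1. We include a proof so that Theorem 2 is also self-contained.

Let $C$ be a self-dual $[24m,12m,4m+4]$ code. Put $N=12m$ and $\beta=\binom{5m-1}{m-1}$. The map $c\mapsto\frac12\operatorname{wt}(c)\bmod 2$ is linear on $C$, so it equals $c\mapsto t\cdot c$ for some $t$. Identity (1) at $y=i$ gives $\langle i^z\rangle_T=1$ for the shadow $T=t+C$. Thus $z\equiv 0\pmod 4$ on $T$. By (2), the polynomial $R(z)=8^{4m-1}zP_{4m-1}(z)$ is nonnegative on $T$.

We have
$$G_{4m-1}=\frac{1+y^2}{(1-y^4)^{4m+1}},\qquad G_{4m+1}=\frac{(1-y^2)^5}{(1-y^4)^{4m+2}} .$$
So Lemma 2(b) gives $\langle R(z)\rangle_T=N\beta$ and
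$$8^{4m+1}\langle zP_{4m+1}(z)\rangle_T=N\left[\binom{5m+1}{4m+1}+10\binom{5m}{4m+1}+5\binom{5m-1}{4m+1}\right]=\frac{80m}{4m+1}\,N\beta .$$
The product formula for $P_k$ shows that
$$(z^2-64m^2)\,R(z)=m(4m+1)\,8^{4m+1}zP_{4m+1}(z).$$
Therefore $\langle z^2R(z)\rangle_T=(64m^2+80m^2)N\beta=N^2\langle R(z)\rangle_T>0$.

Since $R\ge0$ and $z^2\le N^2$ on $T$, some word of $T$ has $z=\pm N$. That word is $0$ or $\mathbf 1$, and both lie in $C$. Hence $t\in C$, so $\frac12\operatorname{wt}(c)\equiv t\cdot c\equiv 0\pmod 2$ for all $c\in C$. ∎
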